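\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[Congruence quotients of GGS-groups: a short proof]%
{GGS-groups: a short proof of the formula for the order of the congruence quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a GGS-group acting on the $p$-adic tree, for an odd prime $p$.
Fern\'andez-Alcober and Zugadi-Reizabal determined the order of
$G/\Stab_G(n)$ for all $n$, and hence the Hausdorff dimension of the closure
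of $G$. We give a short and self-contained proof of their formula, for every
defining vector. We work in the free product of two groups of order $p$, where
one lemma about an action on cosets replaces the case-by-case search for branch
structures. What remains is a system of linear equations if the defining vector
is not constant, and a computation with $2\times 2$ matrices over the cyclotomic
integers if it is constant.
\end{abstract}

\maketitle

\section{Introduction}

The infinite periodic groups constructed by Grigorchuk \cite{gri} and by Gupta
and Sidki \cite{gs} are among the best known groups acting on rooted trees. The
GGS-groups form a family modelled on these examples. Over the $p$-adic tree, with
$p$ an odd prime, the orders of their congruence quotients were found by
Fern\'andez-Alcober and Zugadi-Reizabal \cite{fz}. The purpose of this paper is
to give a simpler proof of that result.

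\vspace{10pt}

We first fix the terminology. Throughout, $p$ is an odd prime and $\T$ is the
rooted tree of finite words in the alphabet $\{1,\ldots,p\}$. The automorphisms
of $\T$ that fix all words of length $n$ form the level stabilizer $\Stab(n)$.
For $G\le\Aut\T$ we put $\Stab_G(n)=G\cap\Stab(n)$, and we call
$G_n=G/\Stab_G(n)$ the \emph{$n$th congruence quotient} of $G$. Restriction to
the $p$ subtrees below the root gives an isomorphism
\[
\psi:\Stab(1)\longrightarrow \Aut\T\times\overset{p}{\cdots}\times\Aut\T .
\]
Let $a$ be the automorphism that applies the cycle $\sigma=(1\ 2\ \ldots\ p)$ to
the first letter of a word and keeps the other letters. A non-zero vector
$\e=(e_1,\ldots,e_{p-1})\in\F_p^{p-1}$ determines an element $b\in\Stab(1)$
through the recursion
\[
\psi(b)=(a^{e_1},\ldots,a^{e_{p-1}},b),
\]
and $G=\langle a,b\rangle$ is the \emph{GGS-group} with \emph{defining vector}
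$\e$. Both generators have order $p$. The vector $\e$ is \emph{symmetric} if
$e_i=e_{p-i}$ for every $i$, and \emph{constant} if all its entries are equal.

\vspace{10pt}

Before \cite{fz}, the orders $|G_n|$ had been obtained by Sidki \cite{sid} for
$p=3$ and $\e=(1,-1)$, by Bartholdi and Grigorchuk \cite{bg} for $p=3$ and
$\e=(1,1)$, and by \v{S}uni\'c \cite{sun} for $\e=(1,0,\ldots,0)$. The general
answer involves three invariants of $\e$. Let $t$ be the rank over $\F_p$ of the
circulant matrix $C(\e,0)$, whose rows are the $p$ cyclic shifts of
$(e_1,\ldots,e_{p-1},0)$. Let $\delta$ be $1$ for symmetric $\e$ and $0$
otherwise, and let $\varepsilon$ be $1$ for constant $\e$ and $0$ otherwise.

\begin{thmA}[Fern\'andez-Alcober and Zugadi-Reizabal]
For every odd prime $p$ and every non-zero $\e\in\F_p^{p-1}$, the congruence
quotients of the corresponding GGS-group $G$ satisfy
\[
\log_p|G_n|
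=
tp^{n-2}+1-\delta\,\frac{p^{n-2}-1}{p-1}
-\varepsilon\,\frac{p^{n-2}-(n-2)p+n-3}{(p-1)^2}
\]
for all $n\ge2$.
\end{thmA}

The group $G$ lies in the infinitely iterated wreath product $\Gamma$ of copies
of $\langle\sigma\rangle$, a Sylow pro-$p$ subgroup of $\Aut\T$. By Abercrombie
\cite{abe} and Barnea and Shalev \cite{bs}, the Hausdorff dimension of the
closure of $G$, for the metric on $\Gamma$ defined by the level stabilizers, is
\begin{equation}
\label{dimension}
\dim_\Gamma\overline G
=\liminf_{n\to\infty}\frac{\log_p|G_n|}{\log_p|\Gamma_n|},
\qquad\text{where}\quad \log_p|\Gamma_n|=\frac{p^n-1}{p-1}.
\end{equation}
So the second theorem of \cite{fz} follows from the first by taking a limit.

\begin{thmB}[Fern\'andez-Alcober and Zugadi-Reizabal]
In the situation of Theorem A,
\[
\dim_\Gamma\overline G
=\frac{(p-1)t}{p^2}-\frac{\delta}{p^2}-\frac{\varepsilon}{(p-1)p^2}.
\]
\end{thmB}

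The proof of Theorem A in \cite{fz} introduces weights for the elements of
$\Stab_G(1)$, normalizes $\e$ by a conjugation in $\Aut\T$, and finds branch
structures by means of explicit commutators, chosen according to the shape of
$\e$. The constant vector requires a further long analysis, based on $p$-groups
of maximal class. We know of no other proof of the whole theorem. Petschick
\cite{pet} gives short proofs of some of the facts about small quotients of $G$,
but quotes the branch structures from \cite{fz}. Di Domenico,
Fern\'andez-Alcober and Gavioli \cite{dfg} study branch structures over trees of
prime power degree. Fari\~na-Asategui \cite{far2} has an algorithm for the
Hausdorff dimension of a regular branch group. It takes a branch structure as
input, and it does not apply to the constant vector, whose group is not branch
\cite{fgu}.

\vspace{10pt}

Our proof takes place in the free product $F=C_p*C_p$, where $\psi$ gives rise to
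a subdirect product $H$ of $p$ copies of $F$. The main step is
Lemma~\ref{key}. The action of $H$ on the cosets of $H'$ in
$F'\times\cdots\times F'$ factors through \emph{each} of the $p$ projections, and
comparing these factorizations shows that the action is trivial unless $\e$ is
constant. For constant $\e$, an affine representation of $F$ over the ring of
$p$th cyclotomic integers turns the level stabilizers into the powers of a prime
ideal. No weights, normalizing conjugation or groups of maximal class are needed,
and $p=3$ is not a special case. The proof of Theorem A uses no result from the
literature.

Several ingredients come from earlier work. Lifting $\psi$ to a covering group is
a standard device. Computing $|G_n|$ from the index of the image of $\psi$ is the
method of \v{S}uni\'c \cite{sun}, developed in \cite{pr,far1}. From \cite{fz} we
take the computation of $|G_2|$, the idea of going once around a cycle of
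commutators in Theorem~\ref{non-constant} (Lemma 3.4 there), and the subgroup $K$
with its norm relation (Lemmas 4.2 and 4.3 there). The two sums in our
Section~\ref{sec: constant} are additive relatives of the two products in
\cite[Lemma 4.4]{fz}. Finally, the image of our affine representation is the
group $C_p\ltimes\Z^{p-1}$, which Fern\'andez-Alcober, Garrido and Uria-Albizuri
\cite[Proposition 3.4]{fgu} showed to be a quotient of $G$ for constant $\e$.
They deduce this from the results of \cite{fz}, whereas on $F$ the representation
exists for trivial reasons.

\vspace{10pt}

\textit{Notation.}
Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. We write
$N^{\times p}$ for the direct product of $p$ copies of $N$, and $x_i$ for the
$i$th component of $x\in N^{\times p}$. Positions, and the subscripts of the
$e_i$, are read modulo $p$.

\section{General properties of the covering group}

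Multiplying $\e$ by a non-zero scalar replaces $b$ by another generator of
$\langle b\rangle$, and changes none of $G$, $t$, $\delta$, $\varepsilon$. So we
assume that $\e=(1,\ldots,1)$ whenever $\e$ is constant.

From now on, $a$ and $b$ denote the generators of the free product
\[
F=\langle a,b\mid a^p=b^p=1\rangle,
\]
which maps onto $G$ in the obvious way. Let $R_n$ be the kernel of $F\to G_n$.
The subgroup $S=R_1$ is the normal closure of $b$. It has index $p$, and it is
generated by the elements $b_j=b^{a^j}$, for $j\in\F_p$.

Let $u_j\in F^{\times p}$ be the tuple with
\[
\text{$b$ in position $j$,}\qquad\text{$a^{e_{i-j}}$ in each position $i\ne j$,}
\]
and put $H=\langle u_j\mid j\in\F_p\rangle$. Since $u_0^p=1$, there is a
homomorphism $F\to F\wr C_p$ sending $a$ to the cyclic shift and $b$ to $u_0$.
It restricts to an epimorphism
\[
\psi:S\longrightarrow H,\qquad b_j\longmapsto u_j .
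\]
This map lifts the map $\psi$ of the introduction, as one sees on the generators
$b_j$. Therefore
\begin{equation}
\label{levels}
R_{n+1}=\psi^{-1}(R_n^{\times p})\qquad\text{for all $n\ge1$.}
\end{equation}
Because $\e\ne0$, the group $H$ projects onto every factor of $F^{\times p}$.
Its derived subgroup $H'$ is contained in
\[
B=(F')^{\times p},
\]
and is the normal closure in $H$ of the commutators $[u_i,u_j]$ with $i\ne j$.
The tuple $[u_i,u_j]$ has
\begin{equation}
\label{commutator}
\text{$[b,a^{e_{i-j}}]$ in position $i$,}\qquad
\text{$[a^{e_{j-i}},b]$ in position $j$,}\qquad
\text{$1$ elsewhere.}
\end{equation}

We start with the second level.

\begin{lem}
\label{level two}
The following hold:
\begin{enumerate}
\item[(i)] $S/R_2$ is abelian of order $p^t$, and so $|G_2|=p^{t+1}$.
\item[(ii)] $|F:F'|=p^2$, $|F':\gamma_3(F)|=p$, and $R_2\le\gamma_3(F)$.
\end{enumerate}
\end{lem}

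\begin{proof}
(i) By (\ref{levels}), $S/R_2$ is isomorphic to the image of $H$ in
$(F/S)^{\times p}\cong\F_p^p$. This image is the row space of $C(\e,0)$.

(ii) We have $F/F'\cong C_p\times C_p$, and $F'/\gamma_3(F)$ is generated by the
image of $[b,a]$, whose order divides $p$. Thus $|F:\gamma_3(F)|\le p^3$. The
vector $(\e,0)$ differs from its cyclic shift, so $b$ and $b^a$ have different
images in $G_2$. Hence $G_2$ is a non-abelian finite $p$-group, and
$|F:\gamma_3(F)R_2|=|G_2:\gamma_3(G_2)|\ge p^3$. The two inequalities give the
result.
\end{proof}

In particular, $R_n^{\times p}\le B$ for $n\ge2$, and we may define
\[
c_n=\log_p|B:H'R_n^{\times p}|\qquad\text{for $n\ge2$.}
\]
These numbers determine the orders of the congruence quotients.

\begin{pro}
\label{counting}
For all $n\ge2$,
\[
\log_p|G_n|=tp^{n-2}+1-\sum_{k=2}^{n-1}c_k\,p^{n-1-k}.
\]
\end{pro}

\begin{proof}
Put $R=R_n^{\times p}$. Since $H$ is generated by $p$ elements of order $p$, we
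have $|HR:H'R|\le p^p$. The images of the $u_j$ in the $\F_p$-vector space
$F^{\times p}/B$ are linearly independent, because only $u_j$ involves $b$ in
position $j$. As $H'R\le B$, it follows that $|HR:H'R|=p^p$. Also
$|B:R|=(|G_n|/p^2)^p$. Now (\ref{levels}) gives
\[
|G_{n+1}|=p\,|HR:R|=p\cdot p^p\cdot(|G_n|/p^2)^p\cdot p^{-c_n},
\]
that is,
\[
\log_p|G_{n+1}|-1=p\,(\log_p|G_n|-1)-c_n .
\]
The formula follows by induction from $\log_p|G_2|-1=t$.
\end{proof}

The next lemma reduces the calculation of $c_n$ to a problem about abelian
groups. Let $K$ be the normal closure of $ba^{-1}$ in $F$.

\begin{lem}
\label{key}
Let $D=K$ if $\e$ is constant, and $D=F$ otherwise. Then
\[
[F',D]^{\times p}\le H'.
\]
\end{lem}

\begin{proof}
Let $\Omega$ be the set of cosets $xH'$ with $x\in B$. For $g\in F'$, let
$\iota_i(g)$ be the tuple with $g$ in position $i$ and $1$ elsewhere. We claim
that
\begin{equation}
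\label{one position}
\Omega=\{\iota_i(g)H'\mid g\in F'\}\qquad\text{for each $i$.}
\end{equation}
Choose $d$ with $e_d\ne0$, so that $F'$ is the normal closure of $[a^{e_d},b]$ in
$F$. By (\ref{commutator}), the normal closure of $[u_j,u_{j+d}]$ in $H$ is
trivial outside positions $j$ and $j+d$. It projects onto $F'$ in position $j+d$,
since $H$ projects onto $F$ there. Multiplying $x\in B$ on the right by elements
of these subgroups of $H'$, we can therefore clear the positions
$i-d,\ i-2d,\ \ldots,\ i-(p-1)d$, in this order. This proves
(\ref{one position}).

The group $H$ normalizes $B$ and $H'$, so conjugation defines an action
$\rho:H\to\Sym(\Omega)$. We have $\iota_i(g)^h=\iota_i(g^{h_i})$ for $h\in H$.
By (\ref{one position}), the permutation $\rho(h)$ is thus determined by any one
component of $h$. In other words, for each $i$ there is a homomorphism
$\rho_i:F\to\Sym(\Omega)$ such that $\rho(h)=\rho_i(h_i)$ for all $h\in H$.

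It is enough to show that $D\le\ker\rho_i$ for every $i$. Indeed, for $g\in F'$
and $f\in D$ we then have $\iota_i(g^f)H'=\iota_i(g)H'$, which says that
$\iota_i([g,f])\in H'$.

Put $\alpha_i=\rho_i(a)$ and $\beta_i=\rho_i(b)$. Reading $\rho(u_j)$ in
positions $j$ and $i$, we get
\begin{equation}
\label{alpha beta}
\rho(u_j)=\beta_j=\alpha_i^{\,e_{i-j}}\qquad\text{whenever $i\ne j$.}
\end{equation}
Suppose that $\e=(1,\ldots,1)$. Given $i$, choose $j$ and $k$ such that $i,j,k$
are distinct, which is possible since $p\ge3$. Then
$\alpha_i=\beta_j=\alpha_k=\beta_i$, and so $K\le\ker\rho_i$.

To finish, we assume that $\rho$ is non-trivial and deduce that $\e$ is constant.
Some $\beta_j$ is non-trivial, so by (\ref{alpha beta}) no entry of $\e$ is zero.
Hence $\langle\alpha_i\rangle=\langle\beta_j\rangle$ for $i\ne j$, and the chain
used above gives this for $i=j$ too. Thus all the $\alpha_i$ and $\beta_j$
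generate one and the same group of order $p$. Identify it with the additive group
of $\F_p$. The $\alpha_i$ and $\beta_j$ become non-zero field elements, and
(\ref{alpha beta}) reads $\beta_j=e_k\alpha_{j+k}$ for $k\ne0$. Taking the product
in $\F_p$ over all $j$, we obtain
\[
e_k=e_k^{\,p}=\frac{\beta_1\cdots\beta_p}{\alpha_1\cdots\alpha_p},
\]
which does not depend on $k$.
\end{proof}

\section{The case of a non-constant defining vector}

Here Lemma~\ref{key} leaves only linear algebra to be done.

\begin{thm}
\label{non-constant}
If $\e$ is not constant, then
\[
\log_p|G_n|=tp^{n-2}+1-\delta\,\frac{p^{n-2}-1}{p-1}
\]
for all $n\ge2$, and $\dim_\Gamma\overline G=((p-1)t-\delta)/p^2$.
\end{thm}

\begin{proof}
By Proposition~\ref{counting} and (\ref{dimension}), it suffices to show that
$c_n=\delta$ for all $n\ge2$. Lemmas~\ref{level two} and~\ref{key} give
\[
R_n^{\times p}\le\gamma_3(F)^{\times p}\le H'.
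\]
The quotient $B/\gamma_3(F)^{\times p}$ is an $\F_p$-vector space on which $H$
acts trivially, and the images $v_i$ of the tuples $\iota_i([b,a])$ form a basis
of it. So, by (\ref{commutator}), $B/H'R_n^{\times p}=B/H'$ is the vector space
with generators $v_j$ and defining relations
\[
e_d\,v_{j+d}=e_{-d}\,v_j\qquad(j,d\in\F_p,\ d\ne0).
\]
If $\e$ is symmetric then, since some $e_d$ is non-zero, the relations say exactly
that all the $v_j$ are equal. Hence $c_n=1$. Otherwise there is $d$ with
$e_d\ne e_{-d}$, and after replacing $d$ by $-d$ if necessary, $e_d\ne0$. With
$\lambda=e_{-d}/e_d\ne1$, the relations give
$v_j=v_{j+pd}=\lambda^pv_j=\lambda v_j$ for every $j$. Hence $c_n=0$.
\end{proof}

\section{The case of a constant defining vector}
\label{sec: constant}

Now let $\e=(1,\ldots,1)$. Up to the order of its rows, $C(\e,0)$ is $J-I$, where
$J$ has all entries equal to $1$. Since $J^2=0$ over $\F_p$, we get $t=p$. So
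$S/R_2$ is abelian of order $p^p$ by Lemma~\ref{level two}. As $S$ is generated by
$p$ elements of order $p$, this forces
\begin{equation}
\label{R2}
R_2=S'.
\end{equation}

Let $\zeta$ be a primitive complex $p$th root of unity, and let $\pp$ be the ideal
generated by $\zeta-1$ in $\Z[\zeta]\cong\Z[X]/(1+X+\cdots+X^{p-1})$. Then
$\pp^k/\pp^{k+1}\cong\Z[\zeta]/\pp$ has order $p$ for every $k\ge0$. The
assignments
\[
a\longmapsto\begin{pmatrix}1&0\\0&\zeta\end{pmatrix},
\qquad
b\longmapsto\begin{pmatrix}1&1\\0&\zeta\end{pmatrix}
\]
define a representation of $F$, because both matrices have order $p$. We write it
as
\[
g\longmapsto\begin{pmatrix}1&\varphi(g)\\0&\chi(g)\end{pmatrix}.
\]
Then $\chi$ is a homomorphism which is trivial on $K$, and
\begin{equation}
\label{cocycle}
\varphi(gh)=\varphi(g)\chi(h)+\varphi(h)\qquad\text{for all $g,h\in F$.}
\end{equation}
In particular, the restriction of $\varphi$ to $F'$ is a homomorphism to the
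additive group of $\Z[\zeta]$. Multiplying matrices, we also find that
$\varphi(b_j)=\zeta^j$, that $\varphi([b,a])=\zeta-1$, and that
\begin{equation}
\label{conjugation}
\varphi(g^f)=\chi(f)\varphi(g)\qquad\text{for all $g\in F'$ and $f\in F$.}
\end{equation}

In terms of $\varphi$, the subgroup $H'$ is given by a single equation.

\begin{lem}
\label{equation}
We have $\varphi(F')=\pp$ and
\[
H'=\{x\in B\mid \varphi(x_1)+\cdots+\varphi(x_p)=0\}.
\]
\end{lem}

\begin{proof}
The group $F/K$ is generated by the image of $a$. Hence $F'\le K$, and
$M=F'/[F',K]$ is an abelian group, generated as an $\langle a\rangle$-module by
the image of $[b,a]$. The conjugates $[b,a]^{a^j}=b_j^{-1}b_{j+1}$, for
$j=0,\ldots,p-1$, have product $1$. So $M$ is a cyclic $\Z[\zeta]$-module, with
$\zeta$ acting as $a$. By (\ref{conjugation}), $\varphi$ induces a
$\Z[\zeta]$-linear map $M\to\Z[\zeta]$, and this map sends the generator to
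$\zeta-1$. Its image is therefore $\pp$, and it is injective because $\Z[\zeta]$
is a domain.

Applying $\varphi$ in each position, we get an epimorphism $B\to\pp^{\times p}$
with kernel $[F',K]^{\times p}$. This kernel lies in $H'$ by Lemma~\ref{key}, so
we only have to find the image of $H'$. By (\ref{commutator}), the image of
$[u_i,u_j]$ has $\zeta-1$ in position $i$, $1-\zeta$ in position $j$, and $0$
elsewhere. Every component of a generator $u_k$ is $a$ or $b$, so conjugation by
$u_k$ induces multiplication by $\zeta$ on $\pp^{\times p}$. Thus the image of
$H'$ is the $\Z[\zeta]$-span of these vectors, which consists of all the elements
of $\pp^{\times p}$ with sum $0$.
\end{proof}

Next we find the images of the level stabilizers under $\varphi$.

\begin{lem}
\label{powers}
We have $\varphi(R_n\cap F')=\pp^n$ for all $n\ge1$.
\end{lem}

\begin{proof}
If $g\in S$ and $\psi(g)=(g_1,\ldots,g_p)$, then $\chi(g_i)=\chi(g)$ for every
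$i$, and
\begin{equation}
\label{weighted sum}
\varphi(g)=\sum_{i=1}^p\zeta^i\varphi(g_i).
\end{equation}
Indeed, both assertions hold for the generators $b_j$, which have finite order,
and by (\ref{cocycle}) they pass to products.

We now use induction on $n$. Since $F'\le R_1$, the case $n=1$ is part of
Lemma~\ref{equation}. Assume the result for $n$. By (\ref{R2}) we have
$R_{n+1}\le S'\le F'$, and so (\ref{levels}) gives
$\psi(R_{n+1})=H'\cap R_n^{\times p}$. By Lemma~\ref{equation}, this is the set of
all tuples $(g_1,\ldots,g_p)$ of elements of $R_n\cap F'$ with
$\sum_i\varphi(g_i)=0$. From (\ref{weighted sum}) and the induction hypothesis, we
conclude that
\begin{align*}
\varphi(R_{n+1})
&=\Big\{\sum_{i=1}^p\zeta^iz_i \;\Big|\; z_i\in\pp^n,\ z_1+\cdots+z_p=0\Big\}\\
&=\Big\{\sum_{i=1}^{p-1}(\zeta^i-1)z_i \;\Big|\; z_1,\ldots,z_{p-1}\in\pp^n\Big\}
=\pp^{n+1}.\qedhere
\end{align*}
\end{proof}

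The following theorem is the case $t=p$, $\delta=\varepsilon=1$ of Theorems A and
B. Together with Theorem~\ref{non-constant}, it completes their proof.

\begin{thm}
If $\e$ is constant, then
\[
\log_p|G_n|
=p^{n-1}+1-\frac{p^{n-2}-1}{p-1}-\frac{p^{n-2}-(n-2)p+n-3}{(p-1)^2}
\]
for all $n\ge2$, and $\dim_\Gamma\overline G=(p-2)/(p-1)$.
\end{thm}

\begin{proof}
By Lemma~\ref{equation}, the map $x\mapsto\varphi(x_1)+\cdots+\varphi(x_p)$ is an
epimorphism $B\to\pp$ with kernel $H'$. For $k\ge2$ it sends $R_k^{\times p}$ onto
$\pp^k$, by Lemma~\ref{powers}. Hence
\[
c_k=\log_p|\pp:\pp^k|=k-1 .
\]
The sum in Proposition~\ref{counting} is then
\[
\sum_{k=2}^{n-1}(k-1)p^{n-1-k}
=\sum_{m=0}^{n-2}\frac{p^m-1}{p-1}
=\frac{p^{n-2}-1}{p-1}+\frac{p^{n-2}-(n-2)p+n-3}{(p-1)^2},
\]
where the last step separates the term $m=n-2$ from the others. Since $t=p$, this
gives the order of $G_n$, and the dimension follows from (\ref{dimension}).
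\end{proof}

\begin{thebibliography}{99}

\bibitem{abe}
A.\,G. Abercrombie, Subgroups and subrings of profinite rings,
\textit{Math. Proc. Cambridge Philos. Soc.} \textbf{116} (1994), 209--222.

\bibitem{bs}
Y. Barnea and A. Shalev, Hausdorff dimension, pro-$p$ groups, and Kac--Moody
algebras, \textit{Trans. Amer. Math. Soc.} \textbf{349} (1997), 5073--5091.

\bibitem{bg}
L. Bartholdi and R.\,I. Grigorchuk, On parabolic subgroups and Hecke algebras of
some fractal groups, \textit{Serdica Math. J.} \textbf{28} (2002), 47--90.

\bibitem{dfg}
E. Di Domenico, G.\,A. Fern\'andez-Alcober and N. Gavioli, GGS-groups over primary
trees: branch structures, \textit{Monatsh. Math.} \textbf{200}, 781--797;
arXiv:2202.09896.

\bibitem{far1}
J. Fari\~na-Asategui, Restricted Hausdorff spectra of $q$-adic automorphisms,
arXiv:2308.16508.

\bibitem{far2}
J. Fari\~na-Asategui, An algorithm to compute the Hausdorff dimension of regular
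branch groups, arXiv:2502.09113.

\bibitem{fgu}
G.\,A. Fern\'andez-Alcober, A. Garrido and J. Uria-Albizuri, On the congruence
subgroup property for GGS-groups, \textit{Proc. Amer. Math. Soc.} \textbf{145}
(2017), 3311--3322; arXiv:1604.03465.

\bibitem{fz}
G.\,A. Fern\'andez-Alcober and A. Zugadi-Reizabal, GGS-groups: order of congruence
quotients and Hausdorff dimension, \textit{Trans. Amer. Math. Soc.} \textbf{366}
(2014), 1993--2017; arXiv:1108.2289. Results are numbered as in the arXiv version.

\bibitem{gri}
R.\,I. Grigorchuk, On Burnside's problem on periodic groups,
\textit{Funct. Anal. Appl.} \textbf{14} (1980), 41--43.

\bibitem{gs}
N. Gupta and S. Sidki, On the Burnside problem for periodic groups,
\textit{Math. Z.} \textbf{182} (1983), 385--388.

\bibitem{pet}
J.\,M. Petschick, The derived series of GGS-groups, arXiv:2208.14975.

\bibitem{pr}
J.\,M. Petschick and K. Rajeev, On the Basilica operation,
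\textit{Groups Geom. Dyn.} \textbf{17} (2023), 331--384.

\bibitem{sid}
S. Sidki, On a $2$-generated infinite $3$-group: subgroups and automorphisms,
\textit{J. Algebra} \textbf{110} (1987), 24--55.

\bibitem{sun}
Z. \v{S}uni\'c, Hausdorff dimension in a family of self-similar groups,
\textit{Geom. Dedicata} \textbf{124} (2007), 213--236.

\end{thebibliography}

\end{document}
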